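\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eps}{\varepsilon}
\newcommand{\er}{\hfill$\Diamond$}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Osculating an arbitrary plane branch by rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a smooth branch in the complex projective plane has contact of order $n$ with a very free rational curve of degree $d$. No genericity is assumed of the branch. Such a curve exists exactly when $n\le 3d-3$ and B\'ezout's theorem, applied to the tangent line and the osculating conic, allows it. Thus, unlike in Pad\'e approximation, an unusually good approximation of degree three or more never prevents good approximations in the following degrees. The proof combines Davenport--Zannier polynomials with a surgery on one-parameter families of curves.
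\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

How closely can a plane curve $\Gamma$ be followed, near one of its points $p$, by a rational curve of degree $d$? The first two answers are classical. The tangent line has contact order at least $2$ with $\Gamma$, and if $p$ is not a flex then the osculating conic has contact order at least $5$. Rational curves of degree $d$ depend on $3d-1$ parameters, so one expects to reach contact order $3d-1$.

For general data this expectation is correct. Contact conditions of this kind were introduced into symplectic geometry by Cieliebak--Mohnke \cite{CM1,CM2}. McDuff--Siegel \cite{MS} counted the solutions for a generic almost complex structure, obtaining the sequence $1,1,4,26,217,\dots$, and showed that the count is positive in every degree. The analogous problem for polynomially parametrized curves comes from computer aided design, where the optimal order of approximation is the subject of conjectures of Rababah \cite{Rab} and H\"ollig--Koch \cite{HK}. Its complex solutions were counted by Brysiewicz \cite{Bry}, again for a general branch.

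These results do not apply to a \emph{given} branch. When a general branch is specialized, all the solutions might become reducible or multiply covered, and the limit may carry no information: at a flex, the tangent line taken $d$ times already has contact order at least $3d$. The methods of Koll\'ar--Miyaoka--Mori \cite{KMM} and Hassett--Tschinkel \cite{HT} do produce irreducible rational curves with an arbitrary prescribed jet, but they are not designed to keep the degree near its optimal value.

The linear version of the problem suggests that special branches could behave badly. Suppose that a power series agrees to a very high order $N$ with a rational function of degree $k$. Then any other rational function of degree $d<N-k$ agrees with the series to order at most $d+k$, far below the expected $2d+1$. This is the source of the blocks in the Pad\'e table \cite{Gra}. For plane curves the corresponding obstruction is B\'ezout's theorem: a curve of degree $k$ which follows $\Gamma$ very closely limits the contact order in degree $d$ to $kd$. Since $kd<3d-1$ only when $k\le2$, one is led to the following question.

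\medskip
\noindent\emph{Are lines and conics the only obstructions to osculating an arbitrary branch, to essentially the expected order, by an irreducible rational curve of each degree?}
\medskip

\noindent We have not found a treatment of this question in the literature. In this paper we answer it affirmatively.

\subsection{Main results}

Let $\Gamma$ be a smooth formal branch at $p\in\CP^2$. Choose affine coordinates centered at $p$ in which $\Gamma=\{y=\gamma(x)\}$, and put $w:=y-\gamma(x)$. By a {\bf pointed curve} of degree $d$ we mean a map $u:\CP^1\to\CP^2$ of degree $d$ which is birational onto its image and satisfies $u(0)=p$. Its {\bf contact order} is $\ord_0(w\circ u)$. We write $m_1$ for the contact order of the tangent line, and $m_2$ for the largest contact order of a smooth conic. Either number may be infinite.

\begin{thm}\label{thm:main}
Let $\Gamma$ be any smooth branch, and let $d\ge3$ and $n\ge1$. The following are equivalent.
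\begin{itemize}
\item[(a)] Through two general points of $\CP^2$ there passes a pointed curve of degree $d$ with contact order at least $n$.
\item[(b)] We have $\ n\le 3d-3$, $\ \min(n,m_1)\le d\ $ and $\ \min(n,m_2)\le 2d$.
\end{itemize}
When they hold, the curve can be taken to be an immersion with contact order exactly $n$.
\end{thm}

Curves as in (a) are called {\bf very free} for the given contact condition. In particular, if $\Gamma$ does not lie on a line or a conic, then it has contact order $3d-3$ with an irreducible rational curve of \emph{every} degree $d\ge\max(3,m_1,m_2/2)$. This holds even when $\Gamma$ is itself a branch of a rational curve of much smaller degree.

If the degree is only bounded from above, we obtain the following analog of Dirichlet's approximation theorem.

\begin{cor}\label{cor:dir}
Let $\Gamma$ be any smooth branch.
\begin{itemize}
\item[(i)] If $d\ge\max(3,m_1,m_2/2)$, then some pointed curve of degree at most $d$ has contact order at least $3d-2$.
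\item[(ii)] If moreover no pointed curve of degree less than $d$ has contact order at least $3d-2$, then some pointed curve of degree exactly $d$ has contact order at least $3d-1$.
\item[(iii)] If $\Gamma$ is not a branch of a rational curve, then for infinitely many $d$ there is a pointed curve of degree $d$ with contact order at least $3d-1$.
\end{itemize}
\end{cor}

The generic value $3d-1$ is not always attained in degree exactly $d$.

\begin{prop}\label{prop:flex}
If $3\le m_1\le d$, then some pointed curve of degree $d$ has contact order $3d-2$. For $\Gamma=\{y=x^3\}$ and $d\ge4$, no pointed curve of degree $d$ has larger contact order.
\end{prop}

\begin{remark}\rm
(i) Theorem~\ref{thm:main} is sharp for very free curves. If one asks only for a single curve of degree $d$, then the largest contact order available for every branch with $m_1\le d$ and $m_2\le 2d$ is either $3d-3$ or $3d-2$, for each $d\ge4$. We expect the answer to be $3d-2$. We prove this when $p$ is a flex, and in the situation of Corollary~\ref{cor:dir}~(ii), but not in general.

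\smallskip
\noindent(ii) All curves here are complex. Our arguments do not produce real solutions, which are what the conjectures in \cite{Rab,HK} ask for. \er
\end{remark}

The proof of Theorem~\ref{thm:main} alternates between two operations. The first, explained in \S\ref{sec:families}, raises the contact order but may lower the degree.

\begin{prop}\label{prop:contact}
Let $1\le n\le 3d-2$. If some pointed curve of degree $d$ has contact order at least $n$, then some pointed curve of degree at most $d$ has contact order at least $n+1$.
\end{prop}

The second restores the degree without losing any contact.

\begin{prop}\label{prop:degree}
Let $3\le k<d$ and $1\le n\le 3d-3$. If some pointed curve of degree $k$ has contact order at least $n$, then so does some pointed curve of degree $d$.
\end{prop}

The difficulty in Proposition~\ref{prop:degree} is that $n$ may be far larger than $3k$. In that case the given curve $R$ satisfies many more conditions than it has parameters, and it may also have arbitrary singularities, at $p$ and elsewhere. To supply the missing parameters we attach to $R$ a curve of degree $j=d-k$ which has contact order $3j-1$ with $R$ at some other point. In \S\ref{sec:teeth} we show that such ``teeth'' always exist. The point is that Pl\"ucker's formulas force $R$ to have a branch near which the problem degenerates to a question about Belyi maps. In \S\ref{sec:degree} we smooth the union of $R$ and a tooth, by gluing together two one-parameter families, and in \S\ref{sec:proofs} we deduce the results stated above.

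\begin{remark}\rm
Several ingredients are adapted from earlier work. Lemma~\ref{lem:dim} is a version of the standard dimension estimate for families of curves on a surface \cite{AC,CH}. Attaching teeth in order to gain freedom goes back to \cite{KMM}, and the smoothing of a point of high tangency between two components is a basic step in Caporaso--Harris \cite{CH}. The rescalings in \S\ref{ss:teeth} are of the kind used by Aluffi--Faber \cite{AF} to find the limits of translates of a plane curve. \er
\end{remark}

\section{Families of curves with a contact condition}\label{sec:families}

In \S\ref{ss:dim} we record the basic facts about moduli spaces of pointed curves, and in \S\ref{ss:contact} we prove Proposition~\ref{prop:contact}. Each argument in this paper involves only a finite jet of $\Gamma$, so in the proofs we take $\gamma$ to be a polynomial.

\subsection{The Jacobian of a deformation}\label{ss:dim}

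For later use we allow the target to be any complex surface $Y$, not necessarily compact, with local coordinates $(x,w)$ centered at a point $p$. Fix $n\ge1$ and distinct points $q_1,\dots,q_l\ne p$. Let $\Mm$ be the space of tuples $(u,z_1,\dots,z_l)$, where $u:\CP^1\to Y$ is holomorphic and generically injective and
\[
u(0)=p,\qquad \ord_0(w\circ u)\ge n,\qquad u(z_i)=q_i,
\]
taken modulo the two-dimensional group of reparametrizations fixing $0$. For $Y=\CP^2$ and fixed degree this is an algebraic variety; in general we only use its germ at a point. Its {\bf index} is
\begin{equation}\label{eq:index}
\iota:=\deg u^*TY-1-n-l .
\end{equation}
A first order deformation of $u$ is a section $\xi$ of $u^*TY$. Its {\bf Jacobian} is the section $J:=du\wedge\xi$ of the line bundle $K_{\CP^1}\otimes u^*\det TY$, which has degree $\deg u^*TY-2$. The Jacobian depends only on the corresponding tangent vector to $\Mm$.

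\begin{lemma}\label{lem:dim}
Let $V$ be an irreducible component of $\Mm$.
\begin{itemize}
\item[(i)] We have $\dim V\ge\iota$.
\item[(ii)] If $\dim V>0$, then $\dim V=\iota$. In this case a general member $u$ of $V$ is an immersion with $\ord_0(x\circ u)=1$ and $\ord_0(w\circ u)=n$, and the Jacobian identifies $T_uV$ with the space of all sections that vanish to order at least $n$ at $0$ and vanish at each $z_i$.
\end{itemize}
In particular $\Mm$ is discrete if $\iota\le0$. If $\iota=1$, then at a general member of $V$ the Jacobian of a nonzero tangent vector has divisor exactly $n\cdot0+z_1+\dots+z_l$.
\end{lemma}

\begin{proof}
The space of holomorphic maps $\CP^1\to Y$ has dimension at least $\chi(u^*TY)=\deg u^*TY+2$ at $u$ (see \cite{Hor}), and generic injectivity is an open condition. The conditions at $0$ are $n+1$ equations, and each $z_i$ adds one parameter and two equations. Dividing by reparametrization gives (i).

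Now assume $\dim V>0$. A member of $V$ is determined by its image up to finitely many choices, so the image varies along every curve in $V$. It follows that $\xi\mapsto J$ is injective at a general point $u$ of $V$. Otherwise it would vanish on a local vector field, and along an integral curve of that field the image would be constant.

For the same reason $\mu:=\ord_0(x\circ u)$ and $n':=\ord_0(w\circ u)$ are finite at a general point, and we may assume that they are constant nearby. The $x$ and $w$ components of $\xi$ then vanish at $0$ to orders at least $\mu$ and $n'$, so $J$ vanishes there to order at least $n'+\mu-1$. At every other point $J$ vanishes to at least the same order as $du$, and at each $z_i$ to at least one order more. If $\rho$ denotes the total order of vanishing of $du$ away from $0$, we obtain
\[
\dim V\le\iota-(n'-n)-(\mu-1)-\rho .
\]
Together with (i), this proves (ii).
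\end{proof}

We will also use the following elementary observation several times.

\begin{lemma}\label{lem:persist}
Let $X\subset\C^N\times\C_\lambda$ be an analytic germ at a point $(P,0)$, defined by $N-e$ equations. Suppose that its fiber over $\lambda=0$ has dimension $e$ at $P$. Then $X$ contains a curve germ through $(P,0)$ on which $\lambda$ is not identically zero, and the fibers of $X$ over $\C_\lambda$ have dimension $e$ at all points near $(P,0)$.
\end{lemma}

\begin{proof}
Every component of $X$ has dimension at least $e+1$, so none lies in $\{\lambda=0\}$. This gives the curve. The fibers have dimension at least $e$ by the number of equations, and at most $e$ by semicontinuity.
\end{proof}

\subsection{Raising the contact order}\label{ss:contact}

The natural approach is to move a curve in a one-parameter family until the coefficient of $x^n$ in its equation agrees with that of $\Gamma$. The curve may break at that moment, and its contact with $\Gamma$ could then be shared among several branches. We must show that a single branch always takes on the full contact order.

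\begin{proof}[Proof of Proposition~\ref{prop:contact}]
Choose $l=3d-2-n$ general points $q_i$ on the given curve. The corresponding space $\Mm$ is nonempty and has index $1$, so it has a one-dimensional component $V$.

Let $X\to\CP^2$ be obtained by blowing up $n$ times, first at $p$ and then at the successive points of $\Gamma$ above $p$. Let $E$ be the last exceptional curve and $p'\in E$ its intersection with the proper transform of $\Gamma$. There are coordinates $(x,v)$ centered at $p'$ with
\[
w=x^nv,\qquad E=\{x=0\}.
\]
Any branch through $p'$ other than $E$ projects to a branch with contact order at least $n+1$.

After a finite base change and a resolution of indeterminacies, the curves in $V$ give a smooth projective surface $S$, a fibration $S\to B$ with general fiber $\CP^1$, and a generically finite morphism $u:S\to X$. The marked points give sections $\sigma,\sigma_1,\dots,\sigma_l$ with $u(\sigma)\subset E$ and $u(\sigma_i)=q_i$. By Lemma~\ref{lem:dim}, every curve along which $u$ is ramified is either one of these sections or is contained in a fiber. Moreover, in a fiber coordinate $t$ the Jacobian of the map to $\CP^2$ is $x^n(x_t\dot v-v_t\dot x)$, and $\dot x=0$ at $t=0$. Since this Jacobian vanishes to order exactly $n$, the function $v$ is nonconstant along $\sigma$. Hence $u(\sigma)=E$, and there is a point $s\in\sigma$ with $u(s)=p'$.

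Let $K$ be the connected component of $u^{-1}(p')$ containing $s$. No curve that dominates $B$ is contracted to $p'$, so $K$ lies in a single fiber $F$. Since $F$ is connected and is not contracted, it has a component that meets $K$ and is not contracted by $u$. We claim that some such component is not mapped into $E$. Granting this, its image in $\CP^2$ is a rational curve of degree at most $d$ with a branch of contact order at least $n+1$, and the proposition follows.

Suppose that the claim is false. Let $S\to S'\to X$ be the Stein factorization of $u$, so that $S'$ is normal and $K$ is contracted to a point $s'$. For a small bidisc $U$ around $p'$, let $U'$ be the component of its preimage in $S'$ that contains $s'$. A ramification curve of the finite map $U'\to U$ comes from a non-contracted curve in $S$ which meets $K$. That curve is $\sigma$ or a component of $F$, and so it maps into $E$. Thus $U'\to U$ is unramified over $U\smallsetminus E$. Since $\pi_1(U\smallsetminus E)=\mathbb{Z}$, it is the cyclic cover obtained by extracting a root of $x$. In particular the preimage of $E$ in $U'$ is irreducible. But this preimage contains both a piece of $\sigma$ and a piece of a component of $F$, which is a contradiction.
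\end{proof}

\section{Curves that osculate a rational curve}\label{sec:teeth}

Throughout this section $R\subset\CP^2$ is an irreducible rational curve of degree $k\ge3$. Our aim is to find curves of every degree $j$ which have contact order $3j-1$ with $R$ at some point. The jets of $R$ are far from general, so we cannot appeal to the generic theory. Instead, in \S\ref{ss:branch} we locate a branch of $R$ with a useful scaling limit, and in \S\ref{ss:teeth} we solve the problem in this limit.

\subsection{A distinguished branch}\label{ss:branch}

\begin{lemma}\label{lem:branch}
The curve $R$ has a branch which, in suitable affine coordinates, is parametrized by $x=t^\mu$ and by one of the following:
\begin{itemize}
\item[(I)] $y=t^\nu+O(t^{\nu+1})$, where $\nu>\mu$ and $\nu\ne2\mu$;
\item[(II)] $y=x^2+\beta t^\nu+O(t^{\nu+1})$, where $\beta\ne0$ and $2\mu<\nu<3\mu$.
\end{itemize}
\end{lemma}

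\begin{proof}
Recall the Pl\"ucker formula: a linear series of degree $D$ and projective dimension $r$ on $\CP^1$ has total ramification weight $(r+1)(D-r)$. Let $w_1$ and $w_2$ be the weights, at a point of the normalization of $R$, of the series cut out by lines and by conics. These series have dimensions $2$ and $5$ because $k\ge3$. Hence
\begin{equation}\label{eq:plucker}
\sum(w_2-4w_1)=6(2k-5)-12(k-2)=-6 .
\end{equation}

Suppose that there is no branch of type (I). At every point we may then choose coordinates with $\ord x=\mu$ and $\ord(y-x^2)>2\mu$. Lines vanish to orders $0,\mu,2\mu$, so $w_1=3\mu-3$. The monomials $1,x,y,xy,y^2$ vanish to orders $0,\mu,2\mu,3\mu,4\mu$. The sixth vanishing order $\nu$ of a conic is obtained from $y-x^2$ by subtracting a combination of $xy$ and $y^2$, so it satisfies $\nu>2\mu$ and $\nu\ne3\mu,4\mu$. Thus $w_2=10\mu+\nu-15$, and
\[
w_2-4w_1=\nu-2\mu-3 .
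\]
By \eqref{eq:plucker} there is a point with $\nu\in\{2\mu+1,2\mu+2\}$. Since $\nu\ne3\mu,4\mu$, this forces $\nu<3\mu$. Then $\ord(y-x^2)=\nu$, and the branch has type (II).
\end{proof}

\subsection{Existence of teeth}\label{ss:teeth}

We use the following theorem on Davenport--Zannier pairs of polynomials.

\begin{thm}[Zannier \cite{Zan}; see also \cite{PZ}]\label{thm:DZ}
Let $(a_1,\dots,a_e)$ and $(b_1,\dots,b_f)$ be partitions of $N$ whose $e+f$ parts have greatest common divisor $1$, and assume that $e+f\le N+1$. Then there are $e+f$ distinct complex numbers $\xi_i,\xi_i'$ such that
\[
\prod_{i=1}^e(t-\xi_i)^{a_i}-\prod_{i=1}^f(t-\xi'_i)^{b_i}
\]
has degree exactly $N+1-e-f$.
\end{thm}

Let $\phi$ be the quotient of the two products, written in the coordinate $\zeta=1/t$. Then $\phi-1$ vanishes to order exactly $e+f-1$ at $\zeta=0$.

\begin{lemma}\label{lem:belyi}
Consider the rational functions $\phi$ with zeros of orders $a_1,\dots,a_e$, poles of orders $b_1,\dots,b_f$, and $\phi-1=O(\zeta^{e+f-1})$. For each of them, $d\phi/\phi$ has no zeros other than $\zeta=0$. They form finitely many orbits under the reparametrizations fixing $0$.
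\end{lemma}

\begin{proof}
The form $d\phi/\phi$ has $e+f$ simple poles, and hence $e+f-2$ zeros, all of which are accounted for at $0$. So $\phi$ is branched only over $0$, $1$ and $\infty$, and there are only finitely many such covers of a given degree.
\end{proof}

Let $o$ be a smooth point of $R$, and choose affine coordinates in which $R=\{y=\psi(x)\}$ near $o=(x_0,\psi(x_0))$. Consider triples $(a,b,c)$ of binary forms of degree $j$, written as polynomials in $\zeta$, such that
\begin{equation}\label{eq:tooth}
c(0)=1,\qquad a(0)=x_0,\qquad b/c-\psi(a/c)=O(\zeta^{3j-1}).
\end{equation}
After the two normalizations, this is a system of $3j-1$ equations in $3j+1$ unknowns.

\begin{definition}\label{def:tooth}
A {\bf tooth} of degree $j$ at $o$ is a solution of \eqref{eq:tooth} such that $a,b,c$ have no common zero, the order of vanishing is exactly $3j-1$, and the space of solutions has dimension $2$ at $(a,b,c)$.
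\end{definition}

In other words, the map $[a:b:c]$ has degree $j$, has contact order exactly $3j-1$ with $R$ at $o$, and is isolated up to reparametrization. This does not depend on the choice of coordinates. We will not need to know whether a tooth is birational onto its image.

\begin{prop}\label{prop:teeth}
For each $j\ge1$, the curve $R$ has a tooth of degree $j$ at infinitely many points.
\end{prop}

\begin{proof}
For $j=1$ we take the tangent line at any smooth point that is not a flex. So assume $j\ge2$. Take a branch as in Lemma~\ref{lem:branch}, and write $\nu/\mu=r/s$ in lowest terms. We look for teeth at the points $t=\lambda$ of this branch, for small $\lambda\ne0$.

\step{Case 1:} {\it The branch has type {\rm(I)}.}

Here $r\ge3$. The projective transformation $(x,y)\mapsto(\lambda^{-\mu}x,\lambda^{-\nu}y)$ takes the germ of $R$ at $t=\lambda$ to a graph $y=\psi_\lambda(x)$ over a neighborhood of $x=1$. The function $\psi_\lambda(x)$ is holomorphic near $(\lambda,x)=(0,1)$, and $\psi_0(x)=x^{r/s}$.

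Apply Theorem~\ref{thm:DZ} to the following two partitions of $rj$. The first has $j$ parts equal to $s$ and $j$ parts equal to $r-s$, and the second has $j$ parts equal to $r$. There are $3j\le rj$ parts in all. We obtain forms $a,b,c$ of degree $j$, with $3j$ distinct roots and with $a(0)=b(0)=c(0)=1$, such that
\[
\phi:=\frac{(b/c)^s}{(a/c)^r}=\frac{b^sc^{r-s}}{a^r}
\]
takes the value $1$ at $\zeta=0$ to order exactly $3j-1$. Thus $(a,b,c)$ solves \eqref{eq:tooth} for $\psi_0$.

Any nearby solution for $\psi_0$ again has distinct roots, and so gives a function $\phi$ as in Lemma~\ref{lem:belyi}. This function determines $(a,b,c)$ up to finitely many choices, so the space of solutions has dimension $2$. By Lemma~\ref{lem:persist} there are nearby solutions for arbitrarily small $\lambda\ne0$, and the solution space has dimension $2$ at them. The remaining conditions in Definition~\ref{def:tooth} are open, so these solutions are teeth.

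\step{Case 2:} {\it The branch has type {\rm(II)}.}

Now $s\ge2$ and $2s<r<3s$. The transformation $(x,y)\mapsto(\lambda^{-\mu}x,\lambda^{-2\mu}y)$ takes the germ of $R$ at $t=\lambda$ to the graph of
\[
x^2+\beta\lambda^{\nu-2\mu}\eta_\lambda(x),
\]
where $\eta_\lambda(x)$ is holomorphic near $(\lambda,x)=(0,1)$ and $\eta_0(x)=x^{r/s}$. The limit of this graph is a conic, for which there are no teeth of degree $j$. We therefore keep track of the first order term, by introducing a further unknown form $W$ of degree $2j$. With the normalization $a(0)=c(0)=1$, consider the system
\begin{equation}\label{eq:conic}
bc-a^2=\beta\lambda^{\nu-2\mu}\,W,\qquad W/c^2-\eta_\lambda(a/c)=O(\zeta^{3j-1}).
\end{equation}
It consists of $5j$ equations in $5j+2$ unknowns, and for $\lambda\ne0$ it is equivalent to \eqref{eq:tooth}.

For $\lambda=0$ the first equation says that
\[
(a,b,c)=(Afg,\ Af^2,\ Ag^2),
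\]
where $f$ and $g$ are coprime forms of the same degree $i$, the form $A$ has degree $j-2i$, and all three may be taken equal to $1$ at $\zeta=0$. The second equation then says that $W(0)=1$ and that
\[
\phi:=\frac{(W/c^2)^s}{(a/c)^r}=\frac{W^s}{A^{2s}\,g^{4s-r}\,f^r}
\]
satisfies $\phi-1=O(\zeta^{3j-1})$. Take $i=\lfloor j/2\rfloor\ge1$, and apply Theorem~\ref{thm:DZ} to the following two partitions of $2sj$. The first has $2j$ parts equal to $s$. The second has $j-2i$ parts equal to $2s$, along with $i$ parts equal to $4s-r$ and $i$ parts equal to $r$. There are $3j\le2sj$ parts in all, and their greatest common divisor is $1$. We obtain a solution of \eqref{eq:conic} for $\lambda=0$ such that $WAfg$ has $3j$ distinct roots and the order of vanishing is exactly $3j-1$.

For a nearby solution with $\lambda=0$, the degree of $\gcd(a,b,c)$ is at most $j-2i\le1$ and is congruent to $j$ modulo $2$. So it equals $j-2i$, and the corresponding forms $A,f,g$ are close to the original ones. As in Case 1, Lemma~\ref{lem:belyi} now shows that the solution space has dimension $2$. Lemma~\ref{lem:persist} then gives nearby solutions for arbitrarily small $\lambda\ne0$, with the same dimension and the same order of vanishing.

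It remains to check that for these solutions $a,b,c$ have no common zero. Such a zero would lie close to a root of $A$. By \eqref{eq:conic} it would also be a zero of $W$, whereas $W$ does not vanish near the roots of $A$.
\end{proof}

\section{Raising the degree}\label{sec:degree}

We now prove Proposition~\ref{prop:degree}. In \S\ref{ss:discs} we turn a tooth into a family of discs whose normal displacement from $R$ has a pole of order $3j-1$. In \S\ref{ss:surgery} we deform the rest of $R$ with a matching pole, preserving its contact with $\Gamma$, and glue the two families together.

\subsection{Discs with a pole}\label{ss:discs}

Suppose that $R$ has a tooth of degree $j$ at $o$, and put $\kappa:=3j-1$. In this section $(x,y)$ are affine coordinates centered at $o$, in which $R=\{y=\psi(x)\}$ near $o$. We write $\Delta$ for a sufficiently small disc around $0\in\C$.

\begin{lemma}\label{lem:discs}
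For small $\delta>0$ there is a meromorphic map $v:\{|t|<\delta\}\times\Delta_\theta\dashrightarrow\CP^2$, holomorphic away from the origin and with $v(t,0)=(t,\psi(t))$, which has the following properties.
\begin{itemize}
\item[(a)] Near the annulus $\{\delta/2<|t|<\delta,\ \theta=0\}$, the functions $x$ and $\theta$ are coordinates, and
\[
y-\psi(x)=\theta^{e}x^{-\kappa}h(x,\theta),
\]
where $e\ge1$ and $h(x,0)$ is a nonzero constant.
\item[(b)] The preimage of the line at infinity is a divisor which meets $\{\theta=0\}$ only at the origin, with multiplicity $j$.
\item[(c)] The map $v$ becomes holomorphic on a proper modification at the origin, and it takes the exceptional set onto the image of the tooth.
\end{itemize}
\end{lemma}

\begin{proof}
Let $a,c$ be polynomials of degree at most $j$, with $a(0)=0$ and $c(0)=1$, that are close to those of the tooth. The function
\[
G(t,\zeta):=c(\zeta)\,\psi\bigl(t+a(\zeta)/c(\zeta)\bigr)
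\]
is holomorphic on a fixed bidisc. On the curve $t\zeta=\eps$ we can expand it as
\[
G=\sum_{i\ge0}g_i\zeta^i+\sum_{i\ge1}g_{-i}t^i ,
\]
where each coefficient is a holomorphic function of $(a,c,\eps)$. For $\eps=0$ and $i\ge0$, the $g_i$ are the Taylor coefficients of $c\,\psi(a/c)$.

Consider the $2j-2$ equations
\begin{equation}\label{eq:g}
g_i=0\qquad\text{for } j<i<\kappa .
\end{equation}
When $\eps=0$ they are equivalent to \eqref{eq:tooth}, with $b=\sum_{i=0}^jg_i\zeta^i$. So their solution space has dimension $2$ at the tooth, and $g_\kappa\ne0$ there. Since $a$ and $c$ have $2j$ free coefficients, Lemma~\ref{lem:persist} gives a curve $\theta\mapsto(a,c,\eps)$ of solutions through the tooth on which $\eps\not\equiv0$. We may parametrize it so that $\eps=\theta^m$. Put
\[
B:=\sum_{i=0}^jg_i\zeta^i+\sum_{i\ge1}g_{-i}t^i,\qquad v:=\bigl[\,t\,c(\zeta)+a(\zeta):B:c(\zeta)\,\bigr].
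\]

We regard $v$ as a map on the surface
\[
\{(t,\zeta,\theta)\ :\ |t|<\delta,\ \zeta\in\CP^1,\ \theta\in\Delta,\ t\zeta=\theta^m\},
\]
which is a modification of the $(t,\theta)$-bidisc at the origin. Near $\zeta=\infty$ the three coordinates of $v$ become holomorphic after division by $\zeta^j$. The fiber over $\theta=0$ has two components. On $\{\zeta=0\}$ we have $v=(t,\psi(t))$, and on $\{t=0\}$ the map $v$ is the tooth. So the three coordinates have no common zero on this fiber, and hence none nearby. This proves (c).

In the variables $(t,\theta)$, the preimage of the line at infinity is defined by $t^jc(\theta^m/t)$. This function restricts to $t^j$ on $\{\theta=0\}$, which proves (b).

Finally, near the annulus we have $\zeta=\eps/t$ and $x=t+O(\eps)$. By \eqref{eq:g},
\[
y-\psi(x)=\frac{B-G}{c}=-\frac1c\sum_{i\ge\kappa}g_i\zeta^i=-\eps^\kappa t^{-\kappa}\bigl(g_\kappa+O(\eps)\bigr).
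\]
This proves (a), with $e=m\kappa$.
\end{proof}

\subsection{The surgery}\label{ss:surgery}

Because $R$ may have cusps, its first order deformations do not suffice to produce a displacement with a prescribed pole. We avoid this issue by building the pole into the ambient surface. Lemma~\ref{lem:dim} then supplies a deformation, whatever the singularities of $R$.

\begin{proof}[Proof of Proposition~\ref{prop:degree}]
Let $u$ be the given pointed curve and $R$ its image. Put $j:=d-k$ and $\kappa:=3j-1$. By Proposition~\ref{prop:teeth}, $R$ has a tooth of degree $j$ at a smooth point $o\ne p$. Choose coordinates at $o$ and a map $v$ as in Lemma~\ref{lem:discs}, with $\delta$ so small that the disc $D:=\{|x|<\delta\}$ in $R$ contains neither $p$ nor a singular point of $R$. Let $A\subset D$ be the annulus $\{\delta/2<|x|<\delta\}$. We proceed in three steps.

\step{Step 1:} {\it Deforming $R$ with a pole of order $\kappa$ at $o$.}

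Take a thin neighborhood of $R$ in $\CP^2$ and remove its part over $\{|x|\le\delta/2\}\subset D$. In its place glue in a neighborhood of $D\times\{0\}$ in $D\times\C_{y'}$, using over $A$ the identification
\[
y'=x^\kappa\bigl(y-\psi(x)\bigr).
\]
After shrinking, we obtain a complex surface $Y$ which contains $R$ and agrees with $\CP^2$ near $p$. Viewing $u$ as a map to $Y$, we have $\deg u^*TY=3k+\kappa=3d-1$.

Choose $l:=3d-3-n\ge0$ general points of $R$ outside the closure of $D$. By \eqref{eq:index}, the corresponding space $\Mm$ of curves in $Y$ has index $1$ at $u$. By Lemma~\ref{lem:dim} there is a nonconstant family $u_\tau$, $\tau\in\Delta$, in $\Mm$ with $u_0=u$. Moreover the Jacobian of the total map $\CP^1\times\Delta\to Y$ vanishes only along the marked sections and along fibers.

Over $D$ we can use $(x,\tau)$ as coordinates on $\CP^1\times\Delta$, and write
\[
y'=\tau^{e'}h'(x,\tau),\qquad e'\ge1,\qquad h'(x,0)\not\equiv0 .
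\]
The Jacobian is then $\tau^{e'-1}(e'h'+\tau\,\partial_\tau h')$. No marked section meets this region, so the second factor cannot vanish along a curve that meets $\{\tau=0\}$. Hence $h'(x,0)$ has no zeros on $D$. Near $A$, in the original coordinates on $\CP^2$, the family is therefore given by
\begin{equation}\label{eq:core}
y-\psi(x)=\tau^{e'}x^{-\kappa}h'(x,\tau),
\end{equation}
and $h'(x,0)$ has winding number zero around $A$.

\step{Step 2:} {\it Gluing the two families.}

Replace $\tau$ by $\tau^e$ in \eqref{eq:core}, and $\theta$ by $\theta^{e'}$ in Lemma~\ref{lem:discs}. Both families then have the same exponent $N:=ee'$. Since $h$ and $h'$ are nowhere zero and have winding number zero, they have holomorphic $N$th roots near $A$. The equation
\[
\theta\,h(x,\theta)^{1/N}=\tau\,h'(x,\tau)^{1/N}
\]
defines a biholomorphism $(x,\tau)\leftrightarrow(x,\theta)$ between neighborhoods of $A$ in the two families, and it commutes with their maps to $\CP^2$.

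Use this biholomorphism to glue the domain of $v$ to the part of $\CP^1\times\Delta_\tau$ lying outside $\{|x|\le\delta/2\}$. After shrinking, the result is a complex surface $S$ with a meromorphic map $\widehat u:S\dashrightarrow\CP^2$, whose only point of indeterminacy is the origin of the $(t,\theta)$-bidisc. The central fibers of the two families glue to a smooth rational curve $F\subset S$. Its normal bundle has transition function $(h'/h)^{1/N}$ on $A$, which has winding number zero, and so this bundle is trivial. By Kodaira's theorem \cite{Kod}, $F$ moves in a one-parameter family of smooth rational curves. Let $F'\ne F$ be a nearby member. Since $F\cdot F=0$, the curve $F'$ is disjoint from $F$, and so $\widehat u$ is holomorphic along $F'$.

\step{Step 3:} {\it The restriction of $\widehat u$ to $F'$ is the desired curve.}

The preimage of the line at infinity meets $F$ with total multiplicity $k$ outside $D$. By Lemma~\ref{lem:discs}~(b), it meets $F$ with multiplicity $j$ inside $D$. Hence $\widehat u|_{F'}$ has degree $k+j=d$.

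The section $\{0\}\times\Delta_\tau$ is mapped to $p$, and the pullback of $w$ vanishes along it to order at least $n$. The curve $F'$ meets this section, so $\widehat u|_{F'}$ has a branch at $p$ with contact order at least $n$.

Finally, the image of the tooth is different from $R$, because it has finite contact order with $R$ at the smooth point $o$. Choose a smooth point of $R$ that is not on this image. By Lemma~\ref{lem:discs}~(c), if $F'$ is close enough to $F$ then exactly one sheet of $\widehat u|_{F'}$ passes through a small ball around that point. So $\widehat u|_{F'}$ is birational onto its image.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

In \S\ref{ss:mainproof} we combine the two operations to prove Theorem~\ref{thm:main} and Corollary~\ref{cor:dir}. In \S\ref{ss:flex} we treat flexes, where a direct argument gives one more order of contact.

\subsection{Arbitrary branches}\label{ss:mainproof}

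We return to the coordinates at $p$ fixed in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (a). The pointed curves of degree $d$ with contact order at least $n$ then form a space of dimension at least $2$, so Lemma~\ref{lem:dim} gives $3d-1-n\ge2$. Such a curve meets the tangent line with multiplicity at least $\min(n,m_1)$, and it meets some smooth conic with multiplicity at least $\min(n,m_2)$. Since it is irreducible of degree $d\ge3$, B\'ezout's theorem gives the other two inequalities in (b).

Now assume (b). Let $n_0$ be the largest integer with $n_0\le n$ such that some pointed curve of degree at most $d$ has contact order at least $n_0$. Let $k$ be the degree of such a curve. We claim that there is also a pointed curve of degree exactly $d$ with contact order at least $n_0$. There is nothing to prove if $k=d$, and for $3\le k<d$ the claim is Proposition~\ref{prop:degree}. Two cases remain.
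\begin{itemize}
\item Suppose that $n_0\le m_1$, which holds in particular if $k=1$. Then $n_0\le d$ by (b). In coordinates for which the tangent line is $\{y=0\}$, the curve $y=x^d$ has contact order at least $n_0$.

\item Suppose that $k=2$ and $n_0>m_1$, so that the given curve is a smooth conic $Q$ tangent to $\Gamma$. Then $n_0\le2d$ by (b). Following \cite{Bry}, factor $1+t^{2d}=P_1P_2$ with $\deg P_1=\deg P_2=d$ and $P_1'(0)\ne0$; for instance, let $P_1$ have $d$ consecutive roots. The map $[P_1:1:P_2]$ has degree $d$ and meets the conic $X_0X_2=X_1^2$ only at $t=0$, with multiplicity $2d$. It is immersive at that point, and hence birational onto its image. A projective transformation takes this conic to $Q$ and this point to $p$. The resulting curve has contact order at least $\min(2d,n_0)=n_0$ with $\Gamma$.
\end{itemize}
This proves the claim.

If $n_0<n$, then Proposition~\ref{prop:contact} gives a pointed curve of degree at most $d$ with contact order at least $n_0+1$, contrary to the choice of $n_0$. So $n_0=n$, and the space of pointed curves of degree $d$ with contact order at least $n$ is nonempty. Its index is $\iota=3d-1-n\ge2$. By Lemma~\ref{lem:dim}, a general member of any component is an immersion with contact order exactly $n$, and its normal variations are all the sections of a line bundle of degree $\iota-1\ge1$. These sections take arbitrary values at two given points. So the curves in this component pass through two general points of $\CP^2$, which proves (a) and the final assertion.
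\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dir}]
For (i), apply Theorem~\ref{thm:main} with $n=3d-3$, and then Proposition~\ref{prop:contact}. In the situation of (ii), the curve given by (i) must have degree $d$. A second application of Proposition~\ref{prop:contact} gives a curve of degree at most $d$ with contact order at least $3d-1$, and again its degree must be $d$.

In the situation of (iii), every pointed curve has finite contact order, and $m_1$ and $m_2$ are finite. For each large $d$, parts (i) and (ii) give a pointed curve of some degree $k\le d$ whose contact order is at least $\max(3k-1,3d-2)$. By Lemma~\ref{lem:dim}, for fixed $k$ there are only finitely many pointed curves of degree $k$ with contact order at least $3k-1$. Hence $k\to\infty$ as $d\to\infty$.
\end{proof}

\subsection{Flexes}\label{ss:flex}

\begin{proof}[Proof of Proposition~\ref{prop:flex}]
Put $m:=m_1$, and choose coordinates with $\gamma(x)=x^m+O(x^{m+1})$. The branches $y=\lambda^{-m}\gamma(\lambda x)$ are projectively equivalent to $\Gamma$ for $\lambda\ne0$, and they converge to $y=x^m$ as $\lambda\to0$.

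Apply Theorem~\ref{thm:DZ} to the following two partitions of $m(d-1)$. The first has $d-m$ parts equal to $1$ and $d$ parts equal to $m-1$, and the second has $d-1$ parts equal to $m$. There are $3d-1-m$ parts in all, which is at most $m(d-1)+1$ because $m\ge3$. We obtain monic polynomials $a,b,c$ in $t$, of degrees $d-1$, $d-m$ and $d$, with distinct roots, such that $bc^{m-1}/a^m-1$ vanishes to order exactly $3d-2-m$ at $t=\infty$.

Consider the map $(x,y)=(a/c,b/c)$, with its marked point at $t=\infty$. It has degree $d$, the function $x$ is a local coordinate at the marked point, and $y/x^m=bc^{m-1}/a^m$. So it has contact order $3d-2$ with $y=x^m$. It is immersive at the roots of $abc$ because these are simple, and at all other finite points by Lemma~\ref{lem:belyi}. Thus it is an immersion, and in particular it is birational onto its image.

The corresponding moduli space has index $1$, so by Lemma~\ref{lem:dim} it has the expected dimension. By Lemma~\ref{lem:persist}, the curve therefore persists for some $\lambda\ne0$. This proves the first assertion.

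For the second, note that $\Gamma=\{y=x^3\}$ is preserved by the action $(x,y)\mapsto(\lambda x,\lambda^3y)$ of $\C^*$. A pointed curve of degree $d$ with contact order at least $3d-1$ is isolated by Lemma~\ref{lem:dim}, so its image is invariant under this action. But the only irreducible invariant curves are the three coordinate lines and the cubics $y=cx^3$. Hence $d\le3$.
\end{proof}

\end{document}
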